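\documentclass{article}
\usepackage{lmodern}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CalA}{\mathcal{A}}
\newcommand{\CalH}{\mathcal{H}}
\newcommand{\CalL}{\mathcal{L}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\CalR}{\mathcal{R}}
\newcommand{\CalX}{\mathcal{X}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sv}{\mathsf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
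\newtheorem{lemma}{Lemma}[section]

\title{Gaussian speckle and exact Snell's laws\\ for interfaces that are rough at the wavelength scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a pulsed beam that meets a random interface between two homogeneous media. The elevation of the interface is of the order of the wavelength. Its correlation length is small compared with the beam width, and may be as small as the wavelength. In this setting Gomez and S{\o}lna obtained a Gaussian limit for a windowed Fourier transform of the speckle, starting from a leading-order phase-screen expression of the field. We prove a Gaussian limit for point values of the solution of the wave equation itself, with all orders of multiple scattering included. The convergence holds in Wasserstein distance, in the mean over observation points, and the Gaussian statistics are visible in a single realization of the interface. The covariance is given by a stationary cell problem, which is well posed and conserves energy. When the correlation length is large compared with the wavelength, this justifies the phase-screen description. When the two lengths are comparable, we show that the phase-screen scattering distribution and the paraxial Snell's laws fail, and we give the laws that replace them.
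\end{abstract}

\tableofcontents

\section*{Introduction}

A wave that meets a rough boundary between two media leaves it in two forms. Part of the energy follows the classical directions of reflection and refraction. The rest spreads over a range of angles and forms a granular pattern, the speckle. Radar, sonar and optical measurements are commonly interpreted under the hypothesis that this pattern is a Gaussian random field \cite{BS,Goodman}, on the grounds that it is a sum of many nearly independent contributions from different parts of the surface. When the height and the width of the asperities are both comparable to the wavelength, this independence is not evident. The wave is then scattered repeatedly along the surface, and each contribution depends on the whole surface.

We work in the configuration of Gomez and S{\o}lna \cite{GS}. A pulsed beam of wavelength $\e$ and width $\se$ travels a distance of order one. It then meets an interface with elevation of order $\e$ and correlation length $\e^\gamma$, where $1/2<\gamma\le1$. The main theorem of \cite{GS} (Theorem 7.1, and Theorem 8.1 in transmission) states that a windowed Fourier transform of the speckle converges, as a tempered distribution, to a Gaussian field whose covariance contains Dirac masses. It is derived from a leading-order expression \cite[Lemma 4.1]{GS} in which the interface multiplies the beam by a random phase and the propagation is paraxial. The remainder in that expression is not estimated. Three questions arise. (\emph{i}) Does the solution of the wave equation follow this phase-screen description? (\emph{ii}) What is the law of the signal recorded by a point receiver? (\emph{iii}) Can this law be observed on a single interface?

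We show that the answer to (\emph{i}) is yes for $\gamma<1$ and no for $\gamma=1$, where the phase screen has to be replaced by the solution of a cell problem. Our main result, Theorem \ref{th:main}, answers (\emph{ii}) and (\emph{iii}) for the exact solution and for all $\gamma\in(1/2,1]$. It uses the mixing hypothesis of \cite{GS}, with no rate, and requires no smallness and no differentiability of the interface. We first treat bounded elevations. Theorem \ref{th:unbounded} then covers elevations with moments of all orders, such as Gaussian ones, truncated far above the wavelength so that the interface does not cross the source plane.

Approximate theories of rough surface scattering, among them the Kirchhoff and small perturbation methods \cite{BS,Rice}, are surveyed in \cite{EG}. Imaging through a rough interface is studied in \cite{GS2}. Gaussian speckle in random bulk media is established for the It\^o--Schr\"odinger model in \cite{BN}, and random layers much thinner than the wavelength are homogenized in \cite{BFG}. For deterministic rough surfaces and layers, well-posedness has been obtained from Rellich identities \cite{CZ,CM,LR}. Our Lemma \ref{lem:inv} is an operator-valued version of those estimates. The ansatz of a plane wave times a stationary field is the stochastic Floquet form of Nakayama, Ogura and their coworkers \cite{NO}, and posing such a problem on the probability space is standard in homogenization \cite{PV}. The probabilistic Lemma \ref{lem:mix} adapts arguments of Bradley \cite{Br92} and of Bryc and Smole\'nski \cite{BrS}. We do not know of an earlier proof of Gaussian speckle statistics for the exact scattering problem by a stationary rough interface.

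There are two main difficulties. First, for $\gamma=1$ the slopes are of order one and the multiple scattering series has no small parameter. We use instead the monotonicity of the wave speed along vertical lines, which gives a bound that is uniform over all interfaces. Second, we have no mixing estimate for the scattered field, which is a nonlocal function of the interface. We approximate it in mean square by local functions. Propagation is a contraction in $L^2$, so the error remains small at most observation points. This is why our limit holds in the mean over observation points, much as the central limit theorem of \cite{PW} holds at almost every frequency. We do not obtain convergence in a prescribed direction.

Section \ref{sec:summary} summarizes the results, and Section \ref{sec:model} presents the model. Section \ref{sec:given} solves the scattering problem for a given interface, and Section \ref{sec:random} introduces the cell problem. The specular components and the speckle are described in Sections \ref{sec:specular} and \ref{sec:speckle}. The proofs occupy Sections \ref{sec:proof1}--\ref{sec:proof3} and the two appendices.

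\section{Summary of results and generalized Snell's laws}\label{sec:summary}

The index $j=0$ refers to reflection and $j=1$ to transmission. Let $c_j$ be the wave speeds, $\bk_0$ the lateral slowness of the incident beam, and $\delta=\e^{1-\gamma}$ the ratio of the wavelength to the correlation length. At frequency $\omega$, the outgoing wave next to the interface is the incident beam multiplied by a stationary random field $w_j$. The mean of $w_j$ produces the specular beam. Its fluctuations of wavevector $\omega\bp$, in units of the correlation length, radiate with lateral slowness $\bk_0+\delta\bp$. The angle with the vertical is therefore given by
\begin{equation}\label{eq:snell}
\frac{\sin\theta_j(\bp)}{c_j}=|\bk_0+\delta\bp| .
\end{equation}
The weight of this direction is the spectral density $\CalA_j(\omega,\bp)$ of $w_j$, which we call the scattering distribution, following \cite{GS}.

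The laws of \cite{GS} result from \eqref{eq:snell} if the position at which a ray meets the observation plane is linearized in $\delta\bp$. At normal incidence, for instance, they give $\theta_j=\arctan(\delta c_j|\bp|)$, whereas \eqref{eq:snell} gives $\theta_j=\arcsin(\delta c_j|\bp|)$. For $\gamma<1$ the two agree to first order, and $\CalA_j$ is the phase-screen distribution. For $\gamma=1$ they differ at leading order. Only the disc $|\bk_0+\bp|<1/c_j$ radiates, and the arrival time over the observation plane is a hyperboloid rather than a paraboloid. Moreover, $\CalA_j$ is no longer given by a phase screen (Proposition \ref{prop:small}). In all cases the specular beams and the speckle together carry the entire incident flux (Proposition \ref{prop:energy}).

Let $N=\e^{1/2-\gamma}$ be the number of correlation lengths across the beam. At a given instant, a receiver in the direction $\bp$ hears only a strip of the illuminated area, orthogonal to $\bp$ and containing about $N$ correlation cells. This strip sweeps across the beam in a time of order $\e N$. The recorded signal has amplitude $N^{-3/2}$ and is asymptotically Gaussian, with a variance proportional, at each frequency, to the integral of the beam intensity along the strip. This resolves the Dirac mass in time found in \cite{GS} into an explicit profile.

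\section{The physical model}\label{sec:model}

\paragraph{The wave equation.} In dimensionless variables $(t,\bx,z)\in\R\times\R^2\times\R$, the field solves
\begin{equation}\label{eq:wave}
\Delta u-\frac1{c^2}\partial_t^2u=\Psi\Big(\frac{t-\bk_0\cdot\bx}{\e},\frac{\bx}{\se}\Big)\delta_0'(z),\qquad
c=\begin{cases}c_0,& z<z_{int}+\e V(\bx/\e^\gamma),\\ c_1,& z>z_{int}+\e V(\bx/\e^\gamma),\end{cases}
\end{equation}
where $\delta_0$ is the Dirac mass and $z_{int}>0$. As in \cite{GS}, we take $c_1<c_0$ and $|\bk_0|<1/c_0$, and the source is band-limited. Precisely, $\Psi$ is real, and $\hat\Psi(\omega,\bq)=\iint\Psi(t,\bx)e^{i\omega(t-\bq\cdot\bx)}dt\,d\bx$ is continuous with compact support in $(\R\setminus\{0\})\times\R^2$. We fix a compact interval $K\subset(0,\infty)$ containing its positive frequencies.

The field $u$ is the superposition of the outgoing time-harmonic solutions constructed in Section \ref{sec:given}. We denote by $u_0^\e(t,\bx)$ the reflected wave in the plane $z=0$, and by $u_1^\e(t,\bx)$ the transmitted wave in a plane $z=z_{tr}>z_{int}$. We put $L_0=z_{int}$ and $L_1=z_{tr}-z_{int}$.

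\paragraph{The parameter scaling.} Throughout, $\gamma\in(1/2,1]$ and
\[
\delta=\e^{1-\gamma},\qquad R=\e^{-1/2},\qquad N=\delta R\to\infty,\qquad \delta_*=\lim_{\e\to0}\delta\in\{0,1\}.
\]
The vertical slownesses are $\sv_j(\bk)=(c_j^{-2}-|\bk|^2)^{1/2}\in[0,\infty)\cup i[0,\infty)$, and $\sv_j$ without an argument means $\sv_j(\bk_0)$. We also set
\[
\nu=c_1^{-2}-c_0^{-2}>0,\qquad \CalR=\frac{\sv_0-\sv_1}{\sv_0+\sv_1},\qquad
\bx_{int}=\frac{z_{int}\bk_0}{\sv_0},\qquad t_{int}=\frac{z_{int}}{c_0^2\sv_0}.
\]
For $\bp\in\R^2$ we write $\bk_*=\bk_0+\delta_*\bp$. The nonspecular radiating directions form the set
\[
\CalP_j=\{\bp\ne0:\ |\bk_*|<1/c_j\},
\]
which is a punctured disc if $\gamma=1$ and the punctured plane if $\gamma<1$.

\paragraph{Random fluctuations.} The field $V$ is continuous and stationary. Except in Theorem \ref{th:unbounded}, we assume that $|V|<M$ for a constant $M\ge1$. Let $\rho(r)$ be the supremum of $|\mathrm{Corr}(X,Y)|$ over square integrable $X$ and $Y$ that are measurable with respect to the restrictions of $V$ to two sets at distance greater than $r$. We assume that
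\begin{equation}\label{eq:mixing}
\rho(r)\to0\qquad\text{as } r\to\infty .
\end{equation}
This is the mixing hypothesis of \cite{GS}, where it is also stated in an equivalent $\alpha$-mixing form.

We realize $V$ on $\Omega=C(\R^2)$, with shifts $\tau_\bx V=V(\bx+\cdot)$. They induce a strongly continuous unitary group $F\circ\tau_\bx=e^{i\bx\cdot D}F$ on $L^2(\Omega)$, where $D$ is a pair of commuting self-adjoint operators. Let $\CalL$ be the space of bounded random variables that depend only on the restriction of $V$ to some bounded set. It is dense in $L^2(\Omega)$. For $b$ bounded with compact support, put
\[
F^\circ=F-\E F,\qquad Z(b,F)=\int b(\bx)F^\circ(\tau_\bx V)\,d\bx .
\]

\begin{lemma}\label{lem:mix}
Under \eqref{eq:mixing} the following hold.
\begin{enumerate}
\item If $F\in\CalL$, then $\|Z(b,F)\|_{L^4(\Omega)}\le C_F\|b\|_{L^2}$.
\item For $F,F'\in L^2(\Omega)$ there is $\CalA_{F,F'}\in L^1(\R^2)$ such that
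\[
\E\big[F^\circ(\tau_\bx V)\overline{F'^\circ(V)}\big]=\frac1{(2\pi)^2}\int e^{i\xi\cdot\bx}\CalA_{F,F'}(\xi)\,d\xi .
\]
It is bounded and continuous if $F,F'\in\CalL$. The densities $\CalA_F=\CalA_{F,F}\ge0$ satisfy
\begin{equation}\label{eq:TV}
\|\CalA_F-\CalA_{F'}\|_{L^1}\le(2\pi)^2\|F^\circ-F'^\circ\|_2\big(\|F^\circ\|_2+\|F'^\circ\|_2\big).
\end{equation}
\item Let $Z_\e=\Re\sum_lZ(b_l^\e,F_l)$ be a finite sum with fixed $F_l\in\CalL$. If the $b_l^\e$ are bounded in $L^2$ and $\|b_l^\e\|_\infty\to0$, then $\E[e^{iZ_\e}]-e^{-\E[Z_\e^2]/2}\to0$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:mix}.

\section{Reflection and transmission for a given interface}\label{sec:given}

In this section and in the proofs, time and space are measured in units of $\e$ from the point $(t_{int},\bx_{int},z_{int})$. The interface is then $z=h(\bx)=V(\delta\bx)$, and it lies in the slab $z\in I=[-M,M]$. Real fields are written $u=\pi^{-1}\Re\int_Ke^{-i\omega t}\hat u\,d\omega$. The symbol $C_M$ denotes a quantity bounded by $CM^{b}$, where $b\ge1$ is an absolute constant and $C$ does not depend on $M$, $\e$, $\delta$, $\omega\in K$ or the interface.

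\subsection{The incident beam}

The source in \eqref{eq:wave} emits toward the interface a wave equal to $\Psi/2$ on the source plane. With $\bk=\bk_0+\se\,\bq$, this wave is
\[
\hat u^{inc}(\omega,\bx,z)=\frac{\omega^2}{8\pi^2}\int\hat\Psi(\omega,\bq)\,e^{i\omega(\bk\cdot\bx+\sv_0(\bk)z)}\,
e^{i\omega(\se\,\bq\cdot\bx_{int}+(\sv_0(\bk)-\sv_0)z_{int})/\e}\,d\bq .
\]
Since $\bx_{int}=-z_{int}\nabla\sv_0(\bk_0)$, Taylor's formula and Plancherel's theorem give
\begin{equation}\label{eq:inc}
f^{inc}:=\hat u^{inc}|_{z=-M}=e^{i\omega(\bk_0\cdot\bx-\sv_0M)}a_\e(\omega,\se\,\bx),\qquad \|a_\e(\omega)-a(\omega)\|_{L^2}\le C_M\se,
\end{equation}
where the beam profile on the interface is
\begin{equation}\label{eq:a}
a(\omega,\eta)=\frac{\omega^2}{8\pi^2}\int\hat\Psi(\omega,\bq)\,e^{i\omega\bq\cdot\eta}\,e^{i\omega z_{int}\,\bq\cdot\nabla^2\sv_0(\bk_0)\bq/2}\,d\bq .
\end{equation}

\subsection{The integral equation}

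Let $\beta_j(\xi)=\omega\sv_j(\xi/\omega)$, regarded as a Fourier multiplier in $\bx$, and let $\chi(z)=\1_{z>h}$. In the slab,
\[
\partial_z^2\hat u+\beta_0^2\hat u+\omega^2\nu\chi\hat u=0 .
\]
The field is called outgoing if $\hat u-\hat u^{inc}=e^{-i\beta_0(z+M)}f_0^\e$ for $z\le-M$ and $\hat u=e^{i\beta_1(z-M)}f_1^\e$ for $z\ge M$, with $f_j^\e\in L^2(\R^2)$. This amounts to the boundary conditions
\begin{equation}\label{eq:bc}
(\partial_z+i\beta_0)\hat u|_{z=-M}=2i\beta_0f^{inc},\qquad(\partial_z-i\beta_1)\hat u|_{z=M}=0 .
\end{equation}
The Green's function of $\partial_z^2+\beta_0^2$ on $I$, with the homogeneous form of these conditions, is
\begin{align*}
g(\xi;z,z')&=\frac1{2i\beta_0}\Big(e^{i\beta_0|z-z'|}+\frac{\beta_0-\beta_1}{\beta_0+\beta_1}e^{i\beta_0(2M-z-z')}\Big)\\
&=-\frac12\int_{|z-z'|}^{2M-z-z'}e^{i\beta_0t}dt+\frac{e^{i\beta_0(2M-z-z')}}{i(\beta_0+\beta_1)} .
\end{align*}
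Put $g_0(\xi;z)=2i\beta_0\,g(\xi;z,-M)$. Both $\beta_j$ lie in the closed first quadrant, so that $|\beta_0-\beta_1|\le|\beta_0+\beta_1|$ and $|\beta_0+\beta_1|^2\ge|\beta_0^2-\beta_1^2|=\omega^2\nu$. The $\beta_j$ are locally H\"older continuous of order $1/2$ in $(\omega,\xi)$, and uniformly Lipschitz for large $|\xi|$. The two expressions for $g$ therefore give
\begin{equation}\label{eq:symbol}
|g|\le\frac{C_M}{1+|\xi|},\qquad|\partial_{z'}g|\le1,\qquad|g_0|\le2,\qquad [g]_{1/2}+[g_0]_{1/2}\le C_M,
\end{equation}
uniformly in $z,z'\in I$. Here $[\cdot]_{1/2}$ is the H\"older seminorm in $(\omega,\xi)\in K\times\R^2$.

We shall use these kernels in several Hilbert spaces. Let $\hh=L^2(\CalX)$ for a $\sigma$-finite measure space $\CalX$, let $h:\CalX\to(-M,M)$ be measurable, and let $\Xi$ be a pair of commuting self-adjoint operators on $\hh$. Define
\[
(G\varphi)(z)=\int_Ig(\Xi;z,z')\varphi(z')\,dz',\qquad(G_0f)(z)=g_0(\Xi;z)f,\qquad T=1+\omega^2\nu\,G\chi .
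\]
For $\CalX=\R^2$ and $\Xi=-i\nabla_\bx$, the scattering problem is equivalent to
\begin{equation}\label{eq:LS}
T\hat u=G_0f^{inc},\qquad f_0^\e=\hat u(-M)-f^{inc},\qquad f_1^\e=\hat u(M).
\end{equation}

\begin{lemma}\label{lem:inv}
For every $(\CalX,h,\Xi)$ and every $\omega\in K$, the operator $T$ is invertible on $L^2(I;\hh)$ and on $C(I;\hh)$, with $\|T^{-1}\|\le C_M$.
\end{lemma}
The proof is in Appendix \ref{app:inv}. Thus every realization of the interface has a unique outgoing solution. By uniqueness it does not depend on the choice of $M$, and by \eqref{eq:symbol} it is continuous in $\omega$. Applying the lemma with $\CalX=\R^2\times\Omega$ shows that it is measurable in $V$.

\section{The reflected and transmitted waves for a random interface}\label{sec:random}

We now apply Lemma \ref{lem:inv} on the probability space, with
\[
\CalX=\Omega,\qquad h=V(0),\qquad\Xi=\omega\bk_0+\delta D,\qquad\delta\in[0,1].
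\]
The \emph{cell problem} is
\begin{equation}\label{eq:cell}
TW^\delta=G_0\,e^{-i\omega\sv_0M},
\end{equation}
where the datum is a constant random variable. It has a unique solution $W^\delta\in C(I;L^2(\Omega))$. The field $e^{i\omega\bk_0\cdot\bx}W^\delta(z,\tau_{\delta\bx}V)$ is the response of the infinite interface to a plane wave. We define the outgoing amplitudes and the scattering distributions by
\begin{equation}\label{eq:w}
w_0=e^{-i\omega\sv_0M}\big(W^{\delta_*}(-M)-e^{-i\omega\sv_0M}\big),\qquad w_1=e^{-i\omega\sv_1M}W^{\delta_*}(M),\qquad
\CalA_j(\omega,\bp)=\CalA_{w_j(\omega)}(\omega\bp).
\end{equation}
Replacing $M$ by $M'>M$ applies to $w_j$ the multiplier $e^{i(\beta_j(\Xi)-\omega\sv_j)(M'-M)}$. Hence $\E w_j$ and the restriction of $\CalA_j$ to $\CalP_j$ do not depend on $M$.

If $\gamma<1$, then $\delta_*=0$ and \eqref{eq:cell} is the ordinary differential equation for a flat interface at height $V(0)$. Solving it gives
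\begin{equation}\label{eq:screen}
w_0=\CalR\,e^{2i\omega\sv_0V(0)},\qquad w_1=(1+\CalR)\,e^{i\omega(\sv_0-\sv_1)V(0)} .
\end{equation}
These are the phase screens of \cite{GS}. If $\gamma=1$, the amplitudes $w_j$ depend in general on the whole interface.

\begin{proposition}\label{prop:near}
For $j=0,1$, the quantity
\[
\e\,\E\int\big|f_j^\e(\omega,\bx)-e^{i\omega(\bk_0\cdot\bx+\sv_jM)}a(\omega,\se\,\bx)\,w_j(\omega,\tau_{\delta\bx}V)\big|^2d\bx
\]
is bounded uniformly in $\omega\in K$ and small $\e$, and tends to $0$ for every $\omega$. If $\gamma=1$, it is at most $C_M\se$.
\end{proposition}
Since $\|f^{inc}\|_{L^2}^2$ is of order $1/\e$, this is a bound on the relative error. The next result shows that no energy stays on the interface.

\begin{proposition}\label{prop:energy}
For every $\omega\in K$,
\begin{equation}\label{eq:energy}
\sum_{j=0,1}\Big(\sv_j|\E w_j|^2+\frac{\omega^2}{(2\pi)^2}\int_{\CalP_j}\sv_j(\bk_*)\CalA_j(\omega,\bp)\,d\bp\Big)=\sv_0 .
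\end{equation}
\end{proposition}

For $\gamma=1$ we have no closed formula for $\CalA_j$. Its behavior for small elevations, which is of the form predicted by the perturbation method of Rice \cite{Rice}, is enough to separate it from the phase screen.

\begin{proposition}\label{prop:small}
Let $\gamma=1$, and let $\CalA_j^\mu$ be the scattering distribution of the interface $\mu V$. As $\mu\to0$,
\begin{equation}\label{eq:rice}
\mu^{-2}\CalA_j^\mu(\omega,\bp)\longrightarrow\frac{4\omega^2\sv_0^2(\sv_0-\sv_1)^2}{|\sv_0(\bk_0+\bp)+\sv_1(\bk_0+\bp)|^2}\,\CalA_{V(0)}(\omega\bp)\qquad\text{in }L^1(\CalP_j).
\end{equation}
For the amplitudes \eqref{eq:screen}, the same limit holds with the denominator $(\sv_0+\sv_1)^2$. Consequently, unless $\CalA_{V(0)}(\omega\,\cdot)$ vanishes on $\CalP_j$, the exact and the phase-screen distributions differ for all small $\mu>0$.
\end{proposition}
These three propositions are proved in Section \ref{sec:proof1}.

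\section{Homogenized specular components}\label{sec:specular}

We return to the variables of \eqref{eq:wave}. The ray that leaves the center of the illuminated area with lateral slowness $\bk$, $|\bk|<1/c_j$, reaches the $j$th observation plane at the position and time
\[
\bx_j(\bk)=\bx_{int}+\frac{L_j\bk}{\sv_j(\bk)},\qquad t_j(\bk)=t_{int}+\frac{L_j}{c_j^2\sv_j(\bk)} .
\]
Let $a_j$ be given by \eqref{eq:a} with the additional factor $e^{i\omega L_j\bq\cdot\nabla^2\sv_j(\bk_0)\bq/2}$ under the integral.

\begin{proposition}\label{prop:specular}
For every bounded open set $B\subset\R^2$,
\[
u_j^\e\big(t_j(\bk_0)+\se\,\bk_0\cdot\by+\e s,\ \bx_j(\bk_0)+\se\,\by\big)\longrightarrow\frac1\pi\Re\int_Ke^{-i\omega s}\,\E[w_j(\omega)]\,a_j(\omega,\by)\,d\omega
\]
in $L^2(\R\times B\times\Omega)$.
\end{proposition}
Thus $\E w_0$ and $\E w_1$ are the effective reflection and transmission coefficients. For $\gamma<1$, the limit is the one found for the phase screen in \cite[Section 6]{GS}. The proof is in Section \ref{sec:variants}.

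\section{Incoherent wave fluctuations for the nonspecular contributions}\label{sec:speckle}

\subsection{The speckle profile and its correlation function}

An \emph{observation point} is a triple $\vartheta=(j,\bp,\bar s)$ with $j\in\{0,1\}$, $\bp\in\CalP_j$ and $\bar s\in\R$. The set $\Theta$ of observation points carries the Lebesgue measure $d\vartheta$. With $\bk=\bk_0+\delta\bp$, the speckle profile is
\begin{equation}\label{eq:S}
S^\e(\vartheta;s,\by)=N^{3/2}\,u_j^\e\big(t_j(\bk)+\se\,\bk\cdot\by+\e N\bar s+\e s,\ \bx_j(\bk)+\se\,\by\big).
\end{equation}
The direction is the one given by \eqref{eq:snell}. The variable $\bar s$ runs through the duration of the signal, $s$ resolves its oscillations, and $\by$ moves the receiver on the scale of the beam width while following the wavefront. Put
\[
\kappa_j=\frac{\omega c_j\sv_j(\bk_*)^2}{2\pi L_j},\qquad Q_j(\by)=\frac{\sv_j(\bk_*)}{2L_j}\big(|\by|^2-c_j^2(\bk_*\cdot\by)^2\big).
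\]
The limiting correlation function is
\begin{equation}\label{eq:cov}
\begin{split}
\bC_\vartheta(s,\by;s',\by')=\frac1{\pi|\bp|}\Re\int_K\int_{\bp\cdot\eta=-\bar s}&\kappa_j^2\,\CalA_j(\omega,\bp)\,|a(\omega,\eta)|^2\\
&\times e^{-i\omega(s-s')}e^{i\omega(Q_j(\by-\eta)-Q_j(\by'-\eta))}\,d\ell(\eta)\,d\omega,
\end{split}
\end{equation}
where $d\ell$ is arc length. Since $|\bp|^{-1}d\ell\,d\bar s=d\eta$, this function is integrable in $\vartheta$. It is a covariance for almost every $\vartheta$.

\subsection{Statistics of the incoherent wave fluctuations}

Fix any points $(s_1,\by_1),\dots,(s_n,\by_n)$. Let $\bS^\e(\vartheta)=(S^\e(\vartheta;s_i,\by_i))_{i\le n}$, and let $\Gamma(\vartheta)$ be the centered Gaussian law on $\R^n$ with covariance matrix $(\bC_\vartheta(s_i,\by_i;s_l,\by_l))_{i,l}$. We write $d_2$ for the quadratic Wasserstein distance, which metrizes convergence in law together with convergence of second moments.

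\begin{theorem}\label{th:main}
Let $\gamma\in(1/2,1]$, let $V$ be bounded, continuous and stationary, and assume \eqref{eq:mixing}. Let $\Sigma\subset\Theta$ be compact.
\begin{enumerate}
\item For every $m\ge1$,
\[
\lim_{\e\to0}\int_{\Sigma^m}d_2\Big(\mathrm{Law}\big(\bS^\e(\vartheta_1),\dots,\bS^\e(\vartheta_m)\big),\ \Gamma(\vartheta_1)\otimes\dots\otimes\Gamma(\vartheta_m)\Big)^2d\vartheta_1\cdots d\vartheta_m=0 .
\]
\item If $\phi$ is bounded and measurable on $\Sigma$, and $\Phi$ is continuous on $\R^n$ with $|\Phi(v)|\le C(1+|v|^2)$, then
\[
\int_\Sigma\phi(\vartheta)\,\Phi(\bS^\e(\vartheta))\,d\vartheta\longrightarrow\int_\Sigma\phi(\vartheta)\Big(\int\Phi\,d\Gamma(\vartheta)\Big)d\vartheta\qquad\text{in }L^1(\Omega).
\]
\end{enumerate}
\end{theorem}

By the first assertion, point values of the field are nearly Gaussian outside a set of observation points of vanishing measure. Signals at typical distinct points are asymptotically independent, whether they are reflected or transmitted. By the second assertion, the histogram of the values produced by a single interface approaches the corresponding mixture of Gaussian laws. A quadratic $\Phi$ gives the self-averaging of intensities and correlations, obtained for the phase screen in \cite[Proposition 7.2]{GS}.

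Integrating \eqref{eq:cov} over the duration of the signal gives
\[
\int\bC_\vartheta(s,\by;0,\by)\,d\bar s=\frac1\pi\int_K\cos(\omega s)\,\kappa_j^2\,\CalA_j(\omega,\bp)\,\|a(\omega)\|_{L^2}^2\,d\omega .
\]
For $\gamma<1$, this is the coefficient of the Dirac mass in time in the correlation function of \cite[Proposition 7.1]{GS}, at zero spatial lag. The factor $\kappa_j^2$ is $\omega^2/(2\pi)^2$ divided by the Jacobian of $\bk\mapsto\bx_j(\bk)$. The Gaussian field therefore carries exactly the diffuse flux in \eqref{eq:energy}.

The same description holds at a single frequency. Write $u_j^\e(t,\bx)=\pi^{-1}\Re\int_Ke^{-i\omega t/\e}\tilde u_j^\e(\omega,\bx)\,d\omega$, and let again $\bk=\bk_0+\delta\bp$.

\begin{proposition}\label{prop:harmonic}
Fix $\omega\in K$. Both assertions of Theorem \ref{th:main} hold, with $\vartheta=(j,\bp)$, for the complex field
\[
\by\mapsto Ne^{-i\omega(t_j(\bk)+\se\,\bk\cdot\by)/\e}\,\tilde u_j^\e(\omega,\bx_j(\bk)+\se\,\by).
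\]
The limit is the circular complex Gaussian field with covariance
\[
\kappa_j^2\,\CalA_j(\omega,\bp)\int|a(\omega,\eta)|^2e^{i\omega(Q_j(\by-\eta)-Q_j(\by'-\eta))}d\eta .
\]
\end{proposition}

We turn to unbounded elevations. An unbounded stationary interface meets the source plane or the observation plane somewhere, so we use the truncations $V^{(m)}=\max(-m,\min(V,m))$.

\begin{theorem}\label{th:unbounded}
There is an absolute constant $\alpha>0$ with the following property. Let $V$ be continuous and stationary, assume \eqref{eq:mixing}, and suppose that $V(0)$ has moments of all orders. Then the scattering distributions of $V^{(m)}$ converge in $L^1(K\times\CalP_j)$, as $m\to\infty$, to limits $\CalA_j$. For $\gamma<1$ these limits are given by \eqref{eq:screen}. With these $\CalA_j$, the conclusions of Theorem \ref{th:main} hold for the interface $V^{(m_\e)}$ whenever $m_\e\to\infty$ and $m_\e\le\e^{-\alpha}$.
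\end{theorem}
Suppose that $\sup_{|\bx|\le1}|V(\bx)|$ has moments of all orders, as it does for a continuous Gaussian field, and take $m_\e=\e^{-\alpha}$. By a union bound, with probability tending to one the truncation leaves the interface unchanged up to a distance from the beam equal to any fixed power of $1/\e$.

\section{Proof of Propositions \ref{prop:near}, \ref{prop:energy} and \ref{prop:small}}\label{sec:proof1}

For $H\in L^2(\R^2\times\Omega)$, define
\[
(J^\e H)(\bx,V)=e^{i\omega\bk_0\cdot\bx}H(\se\,\bx,\tau_{\delta\bx}V).
\]
By stationarity, $\|J^\e H\|=\e^{-1/2}\|H\|$. In the next lemma, $\e$ and $\delta$ are independent parameters.

\begin{lemma}\label{lem:two}
Let $\e\in(0,1]$ and $\delta\in[0,1]$, and let $a\in L^2(\R^2)$ have its Fourier transform supported in a fixed ball. Let $\hat u$ solve \eqref{eq:LS} for $h(\bx)=V(\delta\bx)$ and the datum $J^\e(a\,e^{-i\omega\sv_0M})$. Then
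\[
\se\,\sup_{z\in I}\|\hat u(z)-J^\e(aW^\delta(z))\|_{L^2(\R^2\times\Omega)}\le C_M\,\e^{1/4}\|a\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Consider the unitary map $f(\bx,V)\mapsto f(\bx,\tau_{-\delta\bx}V)$ of $L^2(\R^2\times\Omega)$. It transforms $-i\nabla_\bx$ into $-i\nabla_\bx+\delta D$, and $J^\e(aF)$ into $e^{i\omega\bk_0\cdot\bx}a(\se\,\bx)F(V)$. The Fourier transform of the last function is supported in $|\xi-\omega\bk_0|\le C\se$. For such $\xi$ and a bounded H\"older symbol $\sigma$, the operator $\sigma(\xi+\delta D)-\sigma(\omega\bk_0+\delta D)$ has norm at most $C[\sigma]_{1/2}\e^{1/4}$. Hence
\begin{equation}\label{eq:commute}
\se\,\big\|\sigma(-i\nabla_\bx)J^\e(aF)-J^\e\big(a\,\sigma(\omega\bk_0+\delta D)F\big)\big\|\le C[\sigma]_{1/2}\,\e^{1/4}\|a\|\,\|F\| .
\end{equation}
Multiplication by $\chi$ commutes exactly with $J^\e$. With $f=e^{-i\omega\sv_0M}$, equations \eqref{eq:LS} and \eqref{eq:cell} give
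\[
T\big(\hat u-J^\e(aW^\delta)\big)=\big[G_0J^\e(af)-J^\e(aG_0f)\big]-\omega^2\nu\big[GJ^\e(a\chi W^\delta)-J^\e(aG\chi W^\delta)\big].
\]
Both brackets are estimated by \eqref{eq:commute}, \eqref{eq:symbol} and $\sup_z\|W^\delta(z)\|\le C_M$. Lemma \ref{lem:inv}, with $\CalX=\R^2\times\Omega$, gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{prop:near}}

By \eqref{eq:inc} and Lemma \ref{lem:inv}, replacing $a_\e$ by $a$ changes $\se\,\hat u$ by at most $C_M\se$. Lemma \ref{lem:two} then shows that the actual field satisfies
\begin{equation}\label{eq:twoscale}
\se\,\sup_{z\in I}\|\hat u(z)-J^\e(aW^\delta(z))\|\le C_M\e^{1/4}.
\end{equation}
This settles the case $\gamma=1$. For $\gamma<1$ it remains to show that $W^\delta\to W^0$ as $\delta\to0$. We indicate the dependence of the cell operators on $\delta$ by a superscript. The right side of \eqref{eq:cell} does not depend on $\delta$, because $D$ annihilates constants. Thus
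\[
T^\delta(W^\delta-W^0)=-\omega^2\nu(G^\delta-G^0)\chi W^0 .
\]
The function $\sigma_\delta(\xi)=\sup_{z,z'}|g(\omega\bk_0+\delta\xi;z,z')-g(\omega\bk_0;z,z')|$ is uniformly bounded and tends to zero pointwise. The right side above has norm at most $C\int_I\|\sigma_\delta(D)\chi(z')W^0(z')\|\,dz'$ in $C(I;L^2(\Omega))$. This tends to zero by the spectral theorem and dominated convergence, and Lemma \ref{lem:inv} concludes the proof.\qed

\subsection{Proof of Proposition \ref{prop:energy}}

Take $\delta=\delta_*$ and replace $|\Xi|^2$ by $\min(|\Xi|^2,\Lambda)$, with $\Lambda>\omega^2/c_1^2$. The cell problem becomes a differential equation with bounded self-adjoint coefficients, so $\Im\langle\partial_zW,W\rangle$ is constant on $I$.

Write $W(-M)=f+v_0$ and $W(M)=v_1$, with $f=e^{-i\omega\sv_0M}$. By \eqref{eq:bc}, $\partial_zW(-M)=i\beta_0(f-v_0)$ and $\partial_zW(M)=i\beta_1v_1$. Since $\beta_0f=\beta_0^*f=\omega\sv_0f$, the cross terms cancel, and
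\[
\omega\sv_0=\langle(\Re\beta_0)v_0,v_0\rangle+\langle(\Re\beta_1)v_1,v_1\rangle .
\]
The operators $\Re\beta_j$ do not depend on $\Lambda$. As $\Lambda\to\infty$, the truncated solutions converge to $W^{\delta_*}$ in $C(I;L^2(\Omega))$, by \eqref{eq:symbol} and Lemma \ref{lem:inv}. The identity therefore holds with $w_j$ in place of $v_j$. The spectral measure of $w_j$ is $|\E w_j|^2\delta_0+(2\pi)^{-2}\CalA_{w_j}(\xi)d\xi$, and the substitution $\xi=\omega\bp$ gives \eqref{eq:energy}.\qed

\subsection{Proof of Proposition \ref{prop:small}}

Use a subscript $\mu\in[0,1]$ for the cell problem with $\delta=1$ and $h=\mu V(0)$. Then
\[
T_0(W_\mu-W_0)=-\omega^2\nu\,G(\chi_\mu-\chi_0)W_\mu .
\]
The function $\chi_\mu-\chi_0$ is bounded by one, is supported in $|z|\le\mu M$, and has integral $-\mu V(0)$. Lemma \ref{lem:inv} gives $W_\mu-W_0=O(\mu)$ in $C(I;L^2(\Omega))$. Hence $W_\mu(z')=1+\CalR+O(\mu)$ in $L^2(\Omega)$ for $|z'|\le\mu M$. Using $|\partial_{z'}g|\le1$, we obtain
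\[
W_\mu-W_0=\mu\,\omega^2\nu(1+\CalR)\,T_0^{-1}\big[g(\Xi;\cdot,0)V(0)\big]+O(\mu^2).
\]
The symbol $T_0^{-1}g(\xi;\cdot,0)$ is the outgoing Green's function of the flat interface, with pole at $0$. Its values at $-M$ and $M$ are $e^{i\beta_jM}/(i(\beta_0+\beta_1))$, with $j=0$ and $j=1$ respectively. On $\CalP_j$ the exponential has modulus one. Since $\nu(1+\CalR)=2\sv_0(\sv_1-\sv_0)$, the limit \eqref{eq:rice} follows from \eqref{eq:TV}.

For \eqref{eq:screen}, both $\mu^{-1}w_j^\circ$ converge to $2i\omega\sv_0\CalR\,V(0)^\circ$, which gives the second limit. Finally, in the disc $|\bk|<1/c_1$, the equality $|\sv_0(\bk)+\sv_1(\bk)|=\sv_0+\sv_1$ holds only on the circle $|\bk|=|\bk_0|$.\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof2}

We first reduce the theorem to outgoing waves that depend locally on $V$. For these, the observed field is a weighted integral to which Lemma \ref{lem:mix} applies.

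\subsection{Reduction to local amplitudes}

For $f\in L^2(K\times\R^2)$, the wave produced in the $j$th observation plane by the outgoing trace $f$ is
\[
(P_j^\e f)(t,\bx)=\frac1\pi\Re\int_Ke^{-i\omega t}\big[e^{i\beta_j(R^2L_j-M)}f(\omega)\big](\bx)\,d\omega .
\]
It is continuous, because the multiplier is square integrable. The multiplier also has modulus at most one, so
\begin{equation}\label{eq:plancherel}
\|P_j^\e f\|_{L^2(\R^3)}\le\|f\|_{L^2(K\times\R^2)} .
\end{equation}
Let $O^\e f$ be the profile \eqref{eq:S} formed from this wave, that is,
\[
(O^\e f)(\vartheta;s,\by)=N^{3/2}(P_j^\e f)\Big(\frac{R^2L_j}{c_j^2\sv_j(\bk)}+R\,\bk\cdot\by+N\bar s+s,\ \frac{R^2L_j\bk}{\sv_j(\bk)}+R\by\Big).
\]
Then $S^\e=O^\e f_j^\e$. For fixed $(s,\by)$, the map from $(\bp,\bar s)$ to the argument of $P_j^\e f$ is injective, with Jacobian
\[
\frac{N(\delta R^2L_j)^2}{c_j^2\sv_j(\bk)^4}\ge c_j^2L_j^2N^3R^2 .
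\]
It follows that
\begin{equation}\label{eq:obs}
\int_\Sigma|(O^\e f)(\vartheta;s,\by)|^2d\vartheta\le C\e\,\|f\|_{L^2(K\times\R^2)}^2,
\end{equation}
with $C$ independent of $M$, $\e$, $s$ and $\by$.

Let $\CalH=L^2(K\times\R^2\times\Omega)$. By \eqref{eq:obs} and Proposition \ref{prop:near}, in the first assertion we may replace $S^\e$ by $O^\e J^\e H_j$, where $H_j=e^{i\omega\sv_jM}a\,w_j\in\CalH$. We shall prove that assertion for an arbitrary pair $H=(H_0,H_1)\in\CalH^2$. The limiting covariance $\bC^H_\vartheta$ is then defined by \eqref{eq:cov}, with $\CalA_{H_j(\omega,\eta)}(\omega\bp)$ in place of $\CalA_j|a|^2$.

Both sides of the assertion are continuous in $H$, uniformly in $\e$. Indeed, \eqref{eq:obs} and \eqref{eq:TV} give
\begin{equation}\label{eq:cont}
\int_\Sigma\E|O^\e J^\e(H_j-H_j')|^2d\vartheta\le C\|H-H'\|^2,\qquad
\int_\Sigma|\bC_\vartheta^H-\bC_\vartheta^{H'}|\,d\vartheta\le C\|H-H'\|(\|H\|+\|H'\|).
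\end{equation}
Moreover, for centered Gaussian laws with covariance matrices $\bC$ and $\bC'$,
\begin{equation}\label{eq:PS}
d_2^2\le\operatorname{tr}\big[(\bC^{1/2}-\bC'^{1/2})^2\big]\le\operatorname{tr}|\bC-\bC'| .
\end{equation}
The first inequality comes from the obvious coupling, and the second is the Powers--St{\o}rmer inequality \cite{PS}.

By the triangle inequality for $d_2$, it is enough to treat a dense set of $H$. We take for $H_j$ finite sums of \emph{elementary} amplitudes $\psi(\omega,\eta)F$, where $F\in\CalL$ and $\psi$ is smooth with compact support in the interior of $K\times\R^2$.

\subsection{The field radiated by an elementary amplitude}

For $\zeta>0$, the multiplier $e^{i\beta_j\zeta}$ is convolution with the Rayleigh--Sommerfeld kernel
\[
-2\partial_\zeta\frac{e^{i\omega r/c_j}}{4\pi r}=\frac{\zeta}{2\pi r^2}\Big(\frac1r-\frac{i\omega}{c_j}\Big)e^{i\omega r/c_j},\qquad r=(|\bx|^2+\zeta^2)^{1/2}.
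\]
We need it at $\zeta=R^2L_j-M$ and $\bx=R^2L_j\bk/\sv_j(\bk)+R(\by-\eta)$, where $R\eta$ is the point of emission. Since $\bk\to\bk_*$, Taylor's formula gives
\[
\frac r{c_j}=\frac{R^2L_j}{c_j^2\sv_j(\bk)}+R\,\bk\cdot(\by-\eta)+Q_j(\by-\eta)-M\sv_j(\bk_*)+o(1).
\]
The factor in front of the exponential is $R^{-2}(-i\kappa_j+o(1))$. Both remainders tend to zero with all their derivatives in $(\omega,\eta)$, uniformly for $\eta$ and $\by$ bounded and $\bp$ in a compact subset of $\CalP_j\cup\{0\}$.

Now $R(\bk-\bk_0)=N\bp$. Taking $N\eta$ as the variable of integration, we find that the component at frequency $\omega$ of $P_j^\e J^\e(\psi F)$, at the receiver, is
\begin{equation}\label{eq:repr}
e^{i\omega(R^2L_j/(c_j^2\sv_j(\bk))+R\bk\cdot\by)}\,N^{-2}\int A^\e(\omega,\bx/N)\,e^{-i\omega\bp\cdot\bx}F(\tau_\bx V)\,d\bx .
\end{equation}
Here $A^\e$ is deterministic, is supported in the support of $\psi$, and converges with all its derivatives to
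\[
A(\omega,\eta)=-i\kappa_j\,e^{i\omega(Q_j(\by-\eta)-M\sv_j(\bk_*))}\psi(\omega,\eta).
\]
Put $B^\e(t,\eta)=\int A^\e(\omega,\eta)e^{-i\omega t}d\omega$, and define $B$ from $A$ in the same way. Then
\begin{equation}\label{eq:b}
O^\e J^\e(\psi F)=\frac1\pi\Re\Big(Z(b^\e,F)+\E[F]\int b^\e d\bx\Big),\qquad b^\e(\bx)=N^{-1/2}B^\e(N\bar s+s+\bp\cdot\bx,\bx/N).
\end{equation}
The functions $B^\e$ converge to $B$ in the Schwartz class and have a common compact support in $\eta$. On $\Sigma$, $|\bp|$ is bounded below. Hence, uniformly on $\Sigma$,
\begin{equation}\label{eq:bbounds}
\|b^\e\|_\infty\le CN^{-1/2},\qquad\|b^\e\|_{L^2}\le C,\qquad\int b^\e d\bx\to0 .
\end{equation}
For the last statement, write the integral as $N^{3/2}\iint A^\e e^{-i\omega(N\bar s+s)}e^{-iN\omega\bp\cdot\eta}d\eta\,d\omega$ and integrate by parts twice in $\eta$.

\subsection{The Gaussian limit}

\paragraph{Second moments.} Fix $\vartheta$, choose coordinates in which $\bp=(|\bp|,0)$, and put $\eta_1^*=-\bar s/|\bp|$. The change of variables $t=N\bar s+s+|\bp|x_1$, $\eta_2=x_2/N$ and dominated convergence show that
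\[
b^\e(\bx)=N^{-1/2}B(N\bar s+s+|\bp|x_1,\eta_1^*,x_2/N)+o(1)\qquad\text{in }L^2(\R^2).
\]
Let $\tilde b(\xi)=\int b(\bx)e^{i\xi\cdot\bx}d\bx$. Up to an error that tends to zero in $L^2(d\xi)$,
\begin{equation}\label{eq:btilde}
\tilde b^\e(\xi)=\frac{2\pi N^{1/2}}{|\bp|}\,e^{-i\omega(N\bar s+s)}\int A(\omega,\eta_1^*,\eta_2)\,e^{iN\xi_2\eta_2}d\eta_2,\qquad\omega=\xi_1/|\bp| .
\end{equation}
In particular, the $L^2$ norm of $\tilde b^\e$ outside any neighborhood of the segment $K\bp$ tends to zero. By Lemma \ref{lem:mix},
\begin{equation}\label{eq:parseval}
\E\big[Z(b,F)\overline{Z(b',F')}\big]=\frac1{(2\pi)^2}\int\tilde b\,\overline{\tilde b'}\,\CalA_{F,F'}\,d\xi,
\end{equation}
and $\CalA_{F,F'}$ is bounded and continuous.

Let primes refer to a second elementary amplitude, observed at $(\vartheta';s',\by')$, and abbreviate the two random integrals by $Z$ and $Z'$. If $\vartheta'=\vartheta$, we insert \eqref{eq:btilde} into \eqref{eq:parseval}, rescale $\xi_2$ by $N$, and apply Plancherel's theorem in $\eta_2$. This gives
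\[
\E[Z\overline{Z'}]\longrightarrow\frac{2\pi}{|\bp|}\int_Ke^{-i\omega(s-s')}\CalA_{F,F'}(\omega\bp)\int(A\overline{A'})(\omega,\eta_1^*,\eta_2)\,d\eta_2\,d\omega .
\]
On the other hand $\E[ZZ']\to0$. Indeed, this is \eqref{eq:parseval} for $\overline{b'}$ and $\overline{F'}$, and the transform of $\overline{b'}$ concentrates on $-K\bp$, which is disjoint from $K\bp$. In the same way, if $\bp$ and $\bp'$ are not parallel, then $K\bp$ is disjoint from $\pm K\bp'$, and both $\E[Z\overline{Z'}]$ and $\E[ZZ']$ tend to zero.

We now sum over the elementary terms and use $\E[\Re Z\,\Re Z']=\frac12\Re(\E[Z\overline{Z'}]+\E[ZZ'])$. The covariance of $O^\e J^\e H_j$ at one observation point converges to $\bC_\vartheta^H$. Its covariance between two points with nonparallel directions converges to zero.

\paragraph{Convergence in law.} For almost every $(\vartheta_1,\dots,\vartheta_m)$, the directions are pairwise nonparallel. By \eqref{eq:b} and \eqref{eq:bbounds}, every real linear combination of the observed values has the form required in the third part of Lemma \ref{lem:mix}, up to a deterministic term that tends to zero. By the Cram\'er--Wold theorem, the joint law converges to the product of the Gaussian laws.

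The first part of Lemma \ref{lem:mix} bounds the fourth moments uniformly on $\Sigma^m$. The convergence therefore holds for $d_2$, and it can be integrated over $\Sigma^m$ by dominated convergence. This proves the first assertion for finite sums of elementary amplitudes, and hence for $S^\e$.

\paragraph{Self-averaging.} Suppose first that $\Phi$ is bounded. By the first assertion with $m=1$ and $m=2$,
\[
\E\,\Phi(\bS^\e(\vartheta))\to\int\Phi\,d\Gamma(\vartheta)\qquad\text{and}\qquad\mathrm{Cov}\big(\Phi(\bS^\e(\vartheta)),\Phi(\bS^\e(\vartheta'))\big)\to0
\]
in measure on $\Sigma$ and on $\Sigma^2$. These functions are bounded. Thus the mean of $\int\phi\,\Phi(\bS^\e)d\vartheta$ converges to the stated limit, and its variance tends to zero.

By the first assertion with $m=1$, the law of $\bS^\e$ under the normalized measure $d\vartheta\otimes\Pro$ on $\Sigma\times\Omega$ converges for $d_2$. Hence $|\bS^\e|^2$ is uniformly integrable on $\Sigma\times\Omega$ along any sequence $\e\to0$. The case of quadratic growth follows by truncating $\Phi$. Theorem \ref{th:main} is proved.\qed

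\subsection{Proof of Propositions \ref{prop:specular} and \ref{prop:harmonic}}\label{sec:variants}

For Proposition \ref{prop:specular}, take $\bp=0$ and $\bar s=0$, and omit the factor $N^{3/2}$. By \eqref{eq:plancherel} and Proposition \ref{prop:near}, we may replace $f_j^\e$ by $J^\e H_j$. By \eqref{eq:plancherel} again, the map from $H_j\in\CalH$ to the observed field in $L^2(ds\,d\by\,d\Pro)$ is bounded uniformly in $\e$. The Fresnel operator $\psi\mapsto-i\kappa_j\int e^{i\omega Q_j(\cdot-\eta)}\psi(\eta)d\eta$ is the unitary multiplier that sends $a$ to $a_j$. It is therefore enough to identify the limit for an elementary amplitude.

Apart from its phase factor, \eqref{eq:repr} has mean $\E[F]\int A^\e d\eta\to\E[F]\int A\,d\eta$. Its fluctuation is $O(1/N)$ in $L^2(\Omega)$ by Lemma \ref{lem:mix}. Both statements are uniform in $\omega\in K$ and $\by\in B$. Plancherel's theorem in $s$ concludes the proof, the factor $e^{-i\omega M\sv_j}$ in $A$ being cancelled by the one in $H_j$.

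For Proposition \ref{prop:harmonic}, the frequency is fixed. The Jacobian of the map from $\bp$ to the receiver is at least $c_j^2L_j^2N^2R^2$. Hence \eqref{eq:obs} and \eqref{eq:cont} hold with the normalization $N$ and the space $L^2(\R^2\times\Omega)$, and we may again take elementary amplitudes. By \eqref{eq:repr}, the weights are now $b^\e(\bx)=N^{-1}A^\e(\omega,\bx/N)e^{-i\omega\bp\cdot\bx}$. They satisfy \eqref{eq:bbounds}, and their transforms concentrate at the point $\omega\bp$. By \eqref{eq:parseval},
\[
\E[Z\overline{Z'}]\to\CalA_{F,F'}(\omega\bp)\int A\overline{A'}\,d\eta\qquad\text{and}\qquad\E[ZZ']\to0
\]
at a common observation point, and both limits vanish if $\bp'\ne\pm\bp$. The last two paragraphs of the proof of Theorem \ref{th:main} then apply without change.\qed

\section{Proof of Theorem \ref{th:unbounded}}\label{sec:proof3}

\paragraph{The cell solution on rare events.} Consider a truncation of $V$ with values in $(-M,M)$. We claim that, for every event $E\subset\Omega$ and every $\delta\in[0,1]$,
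\begin{equation}\label{eq:rare}
\sup_{z\in I}\E\big[\1_E|W^\delta(z)|^2\big]\le C_M\,\Pro(E)^{1/4}.
\end{equation}
Lemma \ref{lem:two} and its proof are unchanged if $h$ is a truncation of $V$ and $\Omega$ is the space of the untruncated field. Apply it with $\e=\ell^{-2}$, $\ell\ge1$, and with a fixed band-limited profile whose modulus is at least one on the unit disc. Let $\hat u$ be the corresponding solution.

For each realization, Lemma \ref{lem:inv}, equation \eqref{eq:LS} and the decay of $g$ in \eqref{eq:symbol} give $\|\hat u(z)\|_{H^1(\R^2)}\le C_M\ell$. By the Sobolev inequality, $\|\hat u(z)\|_{L^4(\R^2)}\le C_M\ell$. The set $U=\{|\bx|<\ell:\tau_{\delta\bx}V\in E\}$ has mean area $\pi\ell^2\Pro(E)$. By stationarity, Lemma \ref{lem:two} and the Cauchy--Schwarz inequality,
\[
\pi\ell^2\,\E\big[\1_E|W^\delta(z)|^2\big]\le C_M\ell+2\,\E\int_U|\hat u(z)|^2d\bx\le C_M\big(\ell+\ell^3\Pro(E)^{1/2}\big).
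\]
The choice $\ell=\Pro(E)^{-1/4}$ proves \eqref{eq:rare}.

\paragraph{Comparison of two truncations.} Let $1\le m\le m'\le2m$. Use the slab with $M=3m$ for both interfaces, and put $E_m=\{|V(0)|>m\}$. Then
\[
T^{(m')}\big(\hat u^{(m')}-\hat u^{(m)}\big)=-\omega^2\nu\,G\big(\chi^{(m')}-\chi^{(m)}\big)\hat u^{(m)},\qquad|\chi^{(m')}-\chi^{(m)}|\le\1_{E_m}(\tau_{\delta\bx}V).
\]
We estimate the right side by \eqref{eq:twoscale} and \eqref{eq:rare}, and then use Lemma \ref{lem:inv} and \eqref{eq:obs}. For an absolute constant $b\ge1$, this gives
\begin{equation}\label{eq:dyadic}
\|\bS^{\e,(m')}-\bS^{\e,(m)}\|_{L^2(\Sigma\times\Omega)}\le Cm^b\big(\e^{1/4}+\Pro(E_m)^{1/8}\big).
\end{equation}
The same identity holds for the cell problem. With \eqref{eq:rare} and \eqref{eq:TV} it gives, after increasing $b$,
\[
\|\CalA_j^{(m')}-\CalA_j^{(m)}\|_{L^1(K\times\CalP_j)}\le Cm^b\,\Pro(E_m)^{1/8}.
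\]
Here we have used that $\CalA_j$ on $\CalP_j$ does not depend on the slab. Since $\Pro(E_m)$ decays faster than any power of $m$, the $\CalA_j^{(m)}$ form a Cauchy family. For $\gamma<1$ their limit is identified by \eqref{eq:screen} and \eqref{eq:TV}. By \eqref{eq:cov} and \eqref{eq:PS}, the corresponding Gaussian laws satisfy $\int_\Sigma d_2(\Gamma^{(m)},\Gamma)^2d\vartheta\to0$.

\paragraph{Conclusion.} Take $\alpha=1/(8b)$, fix $m_0\ge1$, and sum \eqref{eq:dyadic} along $m_0,2m_0,4m_0,\dots,m_\e$. We obtain
\[
\|\bS^{\e,(m_\e)}-\bS^{\e,(m_0)}\|_{L^2(\Sigma\times\Omega)}\le C\e^{1/8}+C\sum_{i\ge0}(2^im_0)^b\,\Pro(E_{2^im_0})^{1/8}.
\]
The sum tends to zero as $m_0\to\infty$, and Theorem \ref{th:main} applies to $V^{(m_0)}$. Letting first $\e\to0$ and then $m_0\to\infty$ gives the first assertion of Theorem \ref{th:main} for $V^{(m_\e)}$. The second assertion follows from the first, as in Section \ref{sec:proof2}.\qed

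\appendix

\section{Proof of Lemma \ref{lem:mix}}\label{app:mix}

Call a finite family of centered bounded variables $X_l$ \emph{$r$-separated} if they are measurable with respect to the restrictions of $V$ to sets at mutual distances greater than $r$. Given signs $e_l=\pm1$, let $Y$ and $Y'$ be the sums of the $X_l$ with $e_l=1$ and $e_l=-1$. Put $S=Y+Y'$ and $S_e=Y-Y'$. Averaging over the signs is the device of \cite{Br92,BrS}.

Since $|S|^2-|S_e|^2=4\Re(Y\overline{Y'})$, we have $\big|\E|S|^2-\E|S_e|^2\big|\le\rho(r)(\E|S|^2+\E|S_e|^2)$. Averaging over the signs gives
\begin{equation}\label{eq:add}
\Big|\E|S|^2-\sum_l\E|X_l|^2\Big|\le\rho(r)\Big(\E|S|^2+\sum_l\E|X_l|^2\Big).
\end{equation}

\paragraph{The fourth moment.} We may assume that $b$ and $F$ are real. Choose $r$ with $\rho(r)\le2^{-9}$. Consider two sets at distance greater than $r$. The operator that centers a variable measurable over the first set, and then conditions it on the second, has norm at most $\rho(r)$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem its norm on $L^4$ is at most $1/16$.

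Hence $|\E[Y^3Y']|\le\frac1{16}\|Y\|_4^3\|Y'\|_4$, and likewise with $Y$ and $Y'$ exchanged. Moreover $S^4-S_e^4=8(Y^3Y'+YY'^3)$, and by convexity both $\E Y^4$ and $\E Y'^4$ are at most $\frac12(\E S^4+\E S_e^4)$. It follows that $\E S^4\le3\,\E S_e^4$. Averaging over the signs gives $\E S^4\le9(\sum_l\|X_l\|_\infty^2)^2$.

Now let $X_l$, $l\in\mathbb Z^2$, be the contribution of the cell $l+[0,1)^2$ to $Z(b,F)$. Then $\sum_l\|X_l\|_\infty^2\le\|F^\circ\|_\infty^2\|b\|_{L^2}^2$. For $n$ large, depending on $r$ and $F$, each of the $n^2$ cosets of $n\mathbb Z^2$ gives an $r$-separated family. The first assertion follows by the triangle inequality.

\paragraph{The spectral density.} For $F\in\CalL$, let $\Phi_\ell(\xi)=\ell^{-2}\E|Z(e^{-i\xi\cdot\bx}\1_{[0,\ell]^2},F)|^2$. This function is continuous, and it is bounded by $C_F^2$. Given $r$, choose $r'$ so that squares separated by corridors of width $r'$ give $r$-separated contributions.

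For $\ell'\ge\ell\ge r'$, fill $[0,\ell']^2$ with such squares of side $\ell$. The uncovered fraction of the area is $O(r'/\ell+\ell/\ell')$. The first assertion, stationarity and \eqref{eq:add} give
\[
\sup_\xi|\Phi_{\ell'}(\xi)-\Phi_\ell(\xi)|\le C\big(\rho(r)+(r'/\ell+\ell/\ell')^{1/2}\big).
\]
Choosing first $r$ and then $\ell$ large, we see that $\Phi_{\ell'}$ is uniformly Cauchy as $\ell'\to\infty$. The function $(2\pi)^{-2}\Phi_{\ell'}$ is the convolution of the spectral measure of $F^\circ$ with a Fej\'er kernel. That measure therefore has a bounded continuous density.

For arbitrary $F,F'\in L^2(\Omega)$, apply the Cauchy--Schwarz inequality to the spectral projections of a finite partition of $\R^2$. It bounds the total variation of the difference of the two spectral measures by $\|F^\circ-F'^\circ\|_2(\|F^\circ\|_2+\|F'^\circ\|_2)$. Since $\CalL$ is dense, the spectral measure of every $F^\circ$ is absolutely continuous, and \eqref{eq:TV} holds. The densities $\CalA_{F,F'}$ are obtained by polarization.

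\paragraph{The central limit theorem.} Call $\int_U\sum_l|b_l^\e|^2$ the mass of a set $U$. Fix an integer $n$, a distance $r$, a corresponding width $r'$, and $\ell\ge r'$. Consider a grid of squares of side $\ell$ separated by corridors of width $r'$. By averaging over translations, the grid can be placed so that the corridors have mass at most $Cr'/\ell$. Their contribution to $Z_\e$ then has $L^2$ norm at most $C(r'/\ell)^{1/2}$.

The mass of each square tends to zero uniformly. The squares can therefore be divided into $n$ classes, each of mass at most $C/n+o(1)$. Let $X_1,\dots,X_n$ be the contributions of these classes. They are $r$-separated, so
\[
\Big|\E e^{i\sum X_l}-\prod_l\E e^{iX_l}\Big|\le n\rho(r),\qquad\Big|\E\Big(\sum_lX_l\Big)^2-\sum_l\E X_l^2\Big|\le C\rho(r).
\]
By Taylor's formula and the first assertion, $|\E e^{iX_l}-e^{-\E X_l^2/2}|\le Cn^{-3/2}+o(1)$. Altogether,
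\[
\limsup_{\e\to0}\big|\E e^{iZ_\e}-e^{-\E Z_\e^2/2}\big|\le C\big((r'/\ell)^{1/2}+n\rho(r)+n^{-1/2}\big).
\]
Let $\ell\to\infty$, then $r\to\infty$, and then $n\to\infty$.\qed

\section{Proof of Lemma \ref{lem:inv}}\label{app:inv}

The operators depend on $\Xi$ only through $|\Xi|^2$. Suppose first that $|\Xi|^2$ is bounded. For $t\in[0,1]$ let $T_t=1+t\omega^2\nu G\chi$, and suppose that $T_tu=\varphi$ in $L^2(I;\hh)$. Then $v=u-\varphi$ belongs to $H^2(I;\hh)$ and solves
\[
v''+\beta_0^2v+t\omega^2\nu\chi v=f:=-t\omega^2\nu\chi\varphi,\qquad v'(-M)=-i\beta_0v(-M),\qquad v'(M)=i\beta_1v(M).
\]
Norms without an argument are those of $L^2(I;\hh)$, and we put $e=\|f\|(\|v\|+\|v'\|)$.

\paragraph{The flux.} Integrating $(\Im\langle v',v\rangle)'=\Im\langle f,v\rangle$ gives
\[
\langle(\Re\beta_1)v(M),v(M)\rangle+\langle(\Re\beta_0)v(-M),v(-M)\rangle\le e .
\]
Since $0\le\Re\beta_j\le\omega/c_j$, we obtain $\|(\Re\beta_1)v(M)\|^2\le Ce$.

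\paragraph{The Rellich identity.} Define
\[
\Pi(z)=\|v'(z)\|^2+\langle\beta_0^2v(z),v(z)\rangle+t\omega^2\nu\|\chi(z)v(z)\|^2 .
\]
We have $\chi(-M)=0$, $\chi(M)=1$ and $\beta_1^2=\beta_0^2+\omega^2\nu$. The boundary conditions give
\[
\Pi(-M)=2\|(\Re\beta_0)v(-M)\|^2\ge0,\qquad\Pi(M)=2\|(\Re\beta_1)v(M)\|^2-(1-t)\omega^2\nu\|v(M)\|^2 .
\]
At almost every point of $\CalX$, the function $v$ belongs to $H^1(I)$, and $\chi|v|^2$ has a single jump, of size $|v(h)|^2$. Using the equation, we find
\[
\Pi(M)-\Pi(z)=2\Re\int_z^M\langle f,v'\rangle\,dz'+t\omega^2\nu\int_{\{h\ge z\}}|v(h)|^2 .
\]
The last term is nonnegative. We deduce, using $z=-M$ for the second inequality, that
\begin{equation}\label{eq:rellich}
\sup_{z\in I}\Pi(z)\le Ce,\qquad t\int_\CalX|v(h)|^2+(1-t)\|v(M)\|^2\le Ce .
\end{equation}

\paragraph{The a priori bound.} The equation also gives $(\Re\langle v',v\rangle)'=2\|v'(z)\|^2-\Pi(z)+\Re\langle f,v\rangle$. Since $\Im\beta_j\ge0$, the function $\Re\langle v',v\rangle$ is nonpositive at $M$ and nonnegative at $-M$. Integration and \eqref{eq:rellich} yield $\|v'\|^2\le CMe$.

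Pointwise on $\CalX$, we have $|v(z)|^2\le2|v(z_*)|^2+4M\int_I|v'|^2$ for both $z_*=h$ and $z_*=M$. We combine these two inequalities with the weights $t$ and $1-t$, integrate, and use \eqref{eq:rellich}. This gives $\|v\|^2\le CM^3e$. Hence $\|v\|+\|v'\|\le CM^3\|f\|$, and so
\[
\|u\|\le CM^3\|T_tu\|,\qquad t\in[0,1].
\]
The operator $T_0$ is the identity, and $t\mapsto T_t$ is continuous in norm. By the method of continuity, $T=T_1$ is invertible and $\|T^{-1}\|\le CM^3$.

\paragraph{The general case.} The last bound does not involve the norm of $|\Xi|^2$. If $|\Xi|^2$ is unbounded, replace it by $\min(|\Xi|^2,\Lambda)$. By the decay of $g$ in \eqref{eq:symbol}, the corresponding operators converge to $T$ in norm as $\Lambda\to\infty$. Their inverses are uniformly bounded, so $T$ is invertible with the same bound. Finally, $G$ maps $L^2(I;\hh)$ to $C(I;\hh)$ with norm at most $C_M$. The identity $T^{-1}=1-\omega^2\nu G\chi T^{-1}$ then gives the bound on $C(I;\hh)$.\qed

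\begin{thebibliography}{99}

\bibitem{BN} G.~Bal and A.~Nair, \emph{Complex Gaussianity of long-distance random wave processes}, arXiv preprint, 2024.

\bibitem{BS} P.~Beckmann and A.~Spizzichino, \emph{The Scattering of Electromagnetic Waves from Rough Surfaces}, Pergamon Press, 1963.

\bibitem{BFG} A.~Boucart, S.~Fliss and L.~Giovangigli, \emph{Scattering from a random thin coating of nanoparticles: the Dirichlet case}, arXiv:2512.08487.

\bibitem{Br92} R.~C.~Bradley, \emph{On the spectral density and asymptotic normality of weakly dependent random fields}, J. Theoret. Probab. 5 (1992), 355--373.

\bibitem{BrS} W.~Bryc and W.~Smole\'nski, \emph{Moment conditions for almost sure convergence of weakly correlated random variables}, Proc. Amer. Math. Soc. 119 (1993), 629--635.

\bibitem{CM} S.~N.~Chandler-Wilde and P.~Monk, \emph{Existence, uniqueness, and variational methods for scattering by unbounded rough surfaces}, SIAM J. Math. Anal. 37 (2005), 598--618.

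\bibitem{CZ} S.~N.~Chandler-Wilde and B.~Zhang, \emph{Scattering of electromagnetic waves by rough interfaces and inhomogeneous layers}, SIAM J. Math. Anal. 30 (1999), 559--583.

\bibitem{EG} T.~M.~Elfouhaily and C.-A.~Gu\'erin, \emph{A critical survey of approximate scattering wave theories from random rough surfaces}, Waves Random Media 14 (2004), R1--R40.

\bibitem{GS} C.~Gomez and K.~S{\o}lna, \emph{Generalized Snell's laws for rough interfaces}, arXiv:2603.17488.

\bibitem{GS2} C.~Gomez and K.~S{\o}lna, \emph{Imaging through rough interfaces: the shower curtain effect}, arXiv:2607.18947.

\bibitem{Goodman} J.~W.~Goodman, \emph{Speckle Phenomena in Optics}, Roberts and Company, 2007.

\bibitem{LR} A.~Lechleiter and S.~Ritterbusch, \emph{A variational method for wave scattering from penetrable rough layers}, IMA J. Appl. Math. 75 (2010), 366--391.

\bibitem{NO} J.~Nakayama, H.~Ogura et al., \emph{A probabilistic theory of scattering from a random rough surface}, Radio Sci. 15 (1980), 1049--1057.

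\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

\bibitem{PW} M.~Peligrad and W.~B.~Wu, \emph{Central limit theorem for Fourier transforms of stationary processes}, Ann. Probab. 38 (2010), 2009--2022.

\bibitem{PS} R.~T.~Powers and E.~St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. 16 (1970), 1--33.

\bibitem{Rice} S.~O.~Rice, \emph{Reflection of electromagnetic waves from slightly rough surfaces}, Comm. Pure Appl. Math. 4 (1951), 351--378.

\end{thebibliography}

\end{document}
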